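\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mb}{\mathcal{M}_b}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Density of everywhere singular solutions for quasilinear equations
with supercritical gradient terms and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^N$ be a smooth bounded domain, $1\le q<p<N$, and let $\mu$
be a bounded Radon measure. We describe the set of renormalized solutions of
\[
-\Delta_pu\pm|\nabla u|^q=\mu\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
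\]
This set is weakly closed when $q<q_c=N(p-1)/(N-1)$. We prove that it obeys an
$h$-principle as soon as $q\ge q_c$. In the case of absorption, if $\mu\ge0$
satisfies the capacity condition that is necessary for existence, then every
subsolution is a weak limit of solutions which are unbounded in every ball. For
either sign and any signed $\mu$, there is a continuum of such solutions whenever
the problem with datum $\lambda\mu$ is solvable for some $\lambda>1$. Both results
come from an approximation theorem which allows measurable coefficients,
nonconvex gradient terms and arbitrary bounded domains.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded domain of $\R^N$ and $1\le q<p<N$. This article deals
with the problem
\begin{equation}\label{P}
-\dv A(x,\nabla u)=G(x,\nabla u)+\mu\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where the operator is of $p$-Laplace type, $G(x,\xi)$ is comparable to $|\xi|^q$,
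and $\mu$ is a bounded signed measure. The two models are the problem with source
\begin{equation}\label{sou}
-\Delta_pu=|\nabla u|^q+\mu\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
and the problem with absorption
\begin{equation}\label{abs}
-\Delta_pu+|\nabla u|^q=\mu\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
which are exchanged by $(u,\mu)\mapsto(-u,-\mu)$. The relevant exponents are
\[
q_c=\frac{N(p-1)}{N-1},\qquad q_*=\frac{q}{q+1-p}\quad(q>p-1).
\]

Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGV} studied these problems in
the class of renormalized solutions. They solved the subcritical case $q<q_c$ by
compactness. They also showed that an admissible measure cannot charge the sets of
zero $(1,q_*)$-capacity, and that closed sets of this kind are removable. For
$q\ge q_c$, solutions have been constructed under smallness conditions in
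\cite{HMV,GMP,Ph,NP1,NP2}.

Much less is known about the set of \emph{all} solutions. For $q=p$ an exponential
change of unknown relates the solutions to the measures carried by sets of zero
$p$-capacity, see Abdellaoui, Dall'Aglio and Peral \cite{ADP} for $p=2$, and Abdel
Hamid and Bidaut-V\'eron \cite{AB}. No such transformation exists for $q<p$. In that
range the examples of nonuniqueness known to us come from radial solutions with
one singular point, see \cite{BP,GMP,BGV2}, and uniqueness is proved in smaller
classes \cite{BP}.

We show that for $q\ge q_c$ the solutions are weakly dense in a set defined by a
mere differential \emph{inequality}. For example, $0$ is a weak limit of
solutions of $-\Delta_pu+|\nabla u|^q=1$, and also of solutions of \eqref{abs} for any
other admissible $\mu\ge0$. The solutions that we construct are unbounded in every
ball. Thus uniqueness, weak stability and partial regularity all fail for $q\ge q_c$.

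Density statements of this type are known as $h$-principles. Our final category
argument follows the pattern of Dacorogna and Marcellini \cite{DaMa} and De Lellis
and Sz\'ekelyhidi \cite{DS}. Solutions with dense singularities were found by Pacard
\cite{Pa} and Chen and Lin \cite{CL} for some Lane--Emden equations, and by
Rivi\`ere \cite{Ri} for harmonic maps. Our solutions differ from the very weak
$p$-harmonic functions of Colombo and Tione \cite{CT}, since they are renormalized.
In this class the problem $-\Delta_pu=\mu$ has only one solution, by recent
theorems of Hara \cite{Ha} and, for $p>2$, of De Filippis, Kuusi and Mingione
\cite{DKM}. The phenomenon is therefore due to the gradient term alone.

Section 2 contains the definitions and the subcritical case. In Section 3 we prove
the main result, Theorem \ref{main}: every strict supersolution of \eqref{P} is a weak
limit of everywhere singular solutions. In Section 4 we turn to the models. Theorem
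\ref{thsou} gives the multiplicity for signed measures, and Theorem \ref{thabs} the
density in the set of all subsolutions of \eqref{abs}, under the optimal assumption on
$\mu\ge0$. Section 5 collects some consequences and the cases left open.

\section{Notions of solutions}

We assume that $A$ and $G$ are Carath\'eodory functions and that, for some $c_0\ge1$,
a.e.\ $x\in\Omega$ and all $\xi\ne\xi'$,
\begin{gather}
|A(x,\xi)|\le c_0|\xi|^{p-1},\qquad
(A(x,\xi)-A(x,\xi'))\cdot(\xi-\xi')\ge c_0^{-1}(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2,\label{hA}\\
c_0^{-1}|\xi|^q\le G(x,\xi)\le c_0|\xi|^q,\qquad
|G(x,\xi)-G(x,\xi')|\le c_0(|\xi|+|\xi'|)^{q-1}|\xi-\xi'|.\label{hG}
\end{gather}
The variable $x$ is omitted from now on. Functions are extended by $0$ outside
$\Omega$, and integrals without further indication are taken over $\Omega$ with respect
to $dx$. We put
\[
T_k(t)=\max(-k,\min(k,t)),\qquad \chi(t)=\min(1,(2-t)^+).
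\]
We write $\Mb$ for the bounded Radon measures in $\Omega$ and $\Mb^+$ for the
nonnegative ones. A measure is \emph{diffuse} if it vanishes on the sets of zero
$(1,p)$-capacity. A bounded diffuse measure is small on sets of small capacity.
Each $\omega\in\Mb$ splits as $\omega_0+\omega_s$, where $\omega_0$ is diffuse and the
\emph{singular part} $\omega_s$ is carried by a set of zero $(1,p)$-capacity. Narrow
convergence means convergence against bounded continuous functions. We always use
quasicontinuous representatives.

\subsection{Renormalized solutions}

\begin{definition}[{\cite[Definition 2.13]{DMOP}}]\label{ren}
An a.e.\ finite function $u$ is an \textbf{R-solution with datum} $\omega\in\Mb$ if
$T_k(u)\in W^{1,p}_0(\Omega)$ for all $k>0$, $|\nabla u|^{p-1}\in L^r(\Omega)$ for all
$r<N/(N-1)$, and
\[
\int A(\nabla u)\cdot\nabla w=\int w\,d\omega_0+\int w_+\,d\omega_s^+-\int w_-\,d\omega_s^-
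\]
whenever $w\in W_0^{1,p}(\Omega)\cap L^\infty(\Omega)$ coincides a.e.\ on $\{\pm u>k\}$, for
some $k$, with a function $w_\pm\in W^{1,r}(\Omega)\cap L^\infty(\Omega)$, $r>N$.
\end{definition}

The next statement gathers results of Dal Maso, Murat, Orsina and Prignet
\cite[Theorems 2.33, 3.1, 3.4, 4.1 and Section 5]{DMOP}. The uniqueness in (i) is due to
Boccardo, Gallou\"et and Orsina \cite{BGO}.

\begin{theorem}\label{dmop}
(i) Every $\omega\in\Mb$ is the datum of an R-solution $u$, which is unique if $\omega$ is
diffuse. For $j\ge0$ and $k>0$,
\[
\int_{\{j\le|u|\le j+k\}}|\nabla u|^p\le Ck|\omega|(\Omega),\qquad
|\{|\nabla u|>k\}|\le Ck^{-q_c}|\omega|(\Omega)^{N/(N-1)} .
\]
In particular $\{|u|>k\}$ has $(1,p)$-capacity at most $Ck^{1-p}|\omega|(\Omega)$, and
$\int|\nabla u|^p(1+|u|)^{-1-\gamma}\le C_\gamma|\omega|(\Omega)$ for $\gamma>0$.

(ii) $T_n(u)$ is the R-solution with a diffuse datum
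$\one_{\{|u|<n\}}\omega_0+\lambda_n^+-\lambda_n^-$, where $0\le\lambda_n^\pm\to\omega_s^\pm$ narrowly.

(iii) Let $u_n$ be R-solutions whose data $\omega_n$ are bounded in $\Mb$. Along a
subsequence, $u_n\to u$ and $\nabla u_n\to\nabla u$ a.e., where $T_k(u)\in W_0^{1,p}(\Omega)$
for all $k$.

(iv) Assume moreover that $\omega_n=\omega_0+f_n+\lambda_n^+-\lambda_n^-$, where $f_n\to f$
weakly in $L^1(\Omega)$ and $0\le\lambda_n^\pm\to\omega_s^\pm$ narrowly. Then $u$ is an
R-solution with datum $\omega+f$, and $T_k(u_n)\to T_k(u)$ strongly in $W_0^{1,p}(\Omega)$.
\end{theorem}

In (iv), a term tending to $0$ in total variation can be included in $\lambda_n^\pm$.

\subsection{Supersolutions and weak limits}

An \textbf{R-solution of} \eqref{P} is an R-solution $u$ with $|\nabla u|\in L^q(\Omega)$ and
datum $G(\nabla u)+\mu$. It belongs to $W_0^{1,q}(\Omega)$. We call it \textbf{everywhere
singular} if
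\[
|\nabla u|\notin L^r(B)\qquad\text{for every ball }B\subset\Omega\text{ and every }r>q .
\]
Since $T_k(u)\in W_0^{1,p}(\Omega)$ and $p>q$, such a solution is essentially unbounded in
every ball.

\begin{definition}
A function $v\in W_0^{1,q}(\Omega)$ is a \textbf{supersolution} of \eqref{P}, with
\textbf{defect} $\nu\in\Mb^+$, if it is an R-solution with datum $G(\nabla v)+\mu+\nu$. It is
\textbf{strict} if $\nu$ is diffuse and $\nu\ge\eta|\nabla v|^q$ for some $\eta>0$.
\end{definition}

We set $[w]=\int\min(1,|\nabla w|)$. We say that $v$ is the \textbf{weak limit} of $(u_k)$ if
$(u_k)$ is bounded in $W_0^{1,q}(\Omega)$ and $[u_k-v]\to0$. For $q>1$ this implies weak
convergence in $W_0^{1,q}(\Omega)$ and strong convergence in $W_0^{1,r}(\Omega)$ for $1\le r<q$.

\begin{proposition}\label{subc}
If $q<q_c$, a weak limit of R-solutions of \eqref{P} is an R-solution of \eqref{P}.
\end{proposition}

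\begin{proof}
The data are bounded in $\Mb$. By Theorem \ref{dmop}(i), $(G(\nabla u_k))$ is
equi-integrable, so it converges in $L^1(\Omega)$, and Theorem \ref{dmop}(iv) applies.
\end{proof}

This is the compactness used in \cite[Section 3]{BGV}.

\section{Approximation in the supercritical case}

In the rest of the article we assume that
\begin{equation}\label{range}
\max(1,q_c)\le q<p .
\end{equation}
For $p\ge2-1/N$ this is the whole interval $q_c\le q<p$.

\begin{theorem}\label{main}
Let $\Omega$ be any bounded domain, assume \eqref{hA}, \eqref{hG}, \eqref{range}, and let
$\mu\in\Mb$. Let $v$ be a strict supersolution of \eqref{P} with defect $\nu$. Then $v$ is the
weak limit of a sequence $(u_k)$ of everywhere singular R-solutions of \eqref{P} such that
\[
G(\nabla u_k)\longrightarrow G(\nabla v)+\nu\qquad\text{narrowly}.
\]
Moreover \eqref{P} has a continuum of everywhere singular R-solutions.
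\end{theorem}

The theorem is obtained by iterating the following step, which turns almost all the
defect into gradient term.

\begin{proposition}\label{key}
Under the same assumptions, for any $\delta>0$ there is a strict supersolution $u$ of
\eqref{P} whose defect is a function $\nu_u\in L^1(\Omega)$, positive a.e., and such that
\[
\int\nu_u\le\delta,\qquad[u-v]\le\delta,\qquad\int|G(\nabla u)-G(\nabla v)|\le\nu(\Omega)+\delta .
\]
\end{proposition}

To prove it we remove the defect and place sources in many very small balls, in the
geometry of Cioranescu and Murat \cite{CM}. Each source is switched off when $u-v$ or
its gradient becomes large on average around it. The balls have a small total
$(1,q_*)$-capacity, so they carry little mass, and most of the switches must operate.
This forces $u>v$ on most of $\Omega$. The main difficulty is the opposite bound: the
supercritical term might lift $u$ far above $v$ away from the balls. Lemmas \ref{conf}
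and \ref{level} exclude this.

We use the exponents
\[
\beta=\frac{p-q}{q+1-p},\qquad m=\frac q{p-q},\qquad\bar p=\frac{Np}{N-p},\qquad\bar q=\frac{Nq}{N-q}.
\]
By \eqref{range},
\begin{equation}\label{expo}
p<q_*\le N,\qquad q(1+\beta)=m\beta=q_*,\qquad m-q=q/\beta>0 .
\end{equation}
We fix $\gamma\in(0,1)$ so small that $\beta\gamma<1$ and
\begin{equation}\label{gam}
p-1+2p\gamma\le\alpha\bar p,\qquad\text{where }\alpha=(p-1-\gamma)/p>0 .
\end{equation}

\subsection{An auxiliary problem}

Put $W=|\nabla v|$ and $\omega=G(\nabla v)+\mu+\nu$. Let $v_n=T_n(v)$, and let $\omega_n$ be its
datum, given by Theorem \ref{dmop}(ii). Fix an open set $\Omega'\Subset\Omega$ and
$\eta\in(0,1)$ with $\nu\ge3\eta W^q$, and set
\[
\nu'=\nu-2\eta W^q\ge\eta W^q,\qquad
F(\xi)=\big(G(\nabla v+\xi)+\eta|\nabla v+\xi|^q-G(\nabla v)-2\eta W^q\big)^+ .
\]
By \eqref{hG} there is $c_\eta>0$ such that
\begin{equation}\label{F}
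0\le F(\xi)\le C|\xi|^q\,\one_{\{|\xi|>c_\eta W\}} .
\end{equation}

There are three more parameters: $\eps\in(0,1)$, a length $\ell\in(0,\eps^3]$, and
$n\ge1$. Constants $C$ do not depend on them, and constants $C_\eps$ do not depend on
$\ell$ or $n$. We always take $\ell$ below a threshold which depends on $\eps$ but not on
$n$.

Let $Q_i$ be the cubes of a grid of side $\ell$ which are contained in $\Omega'$, and let
$x_i$ be their centres. We choose $\rho\in(0,\ell/4)$ and $\zeta_1\in C_c^\infty(\Omega)$, with
$0\le\zeta_1\le1$ and $\zeta_1=1$ on each ball $B_i=B(x_i,\rho)$, such that
\begin{equation}\label{rho}
\int|\nabla\zeta_1|^{q_*}\le C\eps,\qquad\eps\ell^N\le\rho^{N-q_*}.
\end{equation}
If $q_*<N$, take $\rho^{N-q_*}=\eps\ell^N$ and standard cut-offs in $B(x_i,2\rho)$. If
$q_*=N$, any sufficiently small $\rho$ works, because points have zero $(1,N)$-capacity.
Let $M=K\rho^{-\beta}$, where $K=K(\eps)\ge1$ is chosen below.

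To an R-solution $u$ we associate
\begin{gather*}
z=u-v_n,\qquad y=\min(z^+,6M)\in W_0^{1,p}(\Omega),\qquad Z=1+|v_n|+y,\\
e=(|\nabla v_n|+|\nabla y|)^pZ^{-1-\gamma},\qquad E=|v|+y+|\nabla y|^q+e,\qquad
E_i^*=\sup_{R\ge\ell}R^{-N}\int_{B(x_i,R)}E,
\end{gather*}
and then
\begin{gather*}
\theta_i=\chi(\eps E_i^*)\,\chi\Big(\frac1{\eps\ell^N}\int_{Q_i}y\Big),\qquad
\sigma=\chi(y/M)\sum_i\theta_i\frac{\ell^N}{|B_i|}\one_{B_i},\\
\Gamma=\tau\min(F(\nabla z),n),\qquad
\tau=\min\Big(1,\frac{\nu(\Omega)+1}{\int\min(F(\nabla z),n)}\Big),
\end{gather*}
with $\tau=1$ if the integral vanishes. The index $i$ is \emph{active} if $\theta_i>0$. Then
$E_i^*\le2/\eps$, so the mean of $y$ on $B(x_i,R)$ is at most $C_\eps$ for $R\ge\ell$. The
Sobolev--Poincar\'e inequality gives $t_0=t_0(\eps)\ge1$ such that
\begin{equation}\label{dens}
|\{y>t\}\cap B(x_i,R)|\le C_\eps\,(R^Nt^{-q})^{N/(N-q)}
\qquad(i\text{ active},\ R\ge\ell,\ t\ge t_0).
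\end{equation}
These constants do not depend on $K$. For $R=\ell$ and $t=M$, the right-hand side is at
most $C_\eps K^{-\bar q}\rho^N$, by \eqref{expo} and \eqref{rho}. We fix $K\ge t_0$ so large
that this is at most $|B_i|/2$. Thus
\begin{equation}\label{on}
\int_{B_i}\sigma\ge\theta_i\ell^N/2 .
\end{equation}

\begin{lemma}\label{fix}
There is an R-solution $u$ with datum $\omega_n-\nu'+h$, where
\begin{equation}\label{h}
h=\chi\Big(\frac y{3M}\Big)(\Gamma+\ell)+\sigma .
\end{equation}
\end{lemma}

\begin{proof}
The set $\mathcal K=\{h\in L^1(\Omega):0\le h\le n+1+\ell^N/|B(0,\rho)|\}$ is convex and
weakly compact. For $h\in\mathcal K$, let $u$ be the unique R-solution with the diffuse
datum $\omega_n-\nu'+h$, and let $\mathcal Th\in\mathcal K$ be the right-hand side of
\eqref{h}.

Suppose that $h_j\to h$ weakly. By Theorem \ref{dmop}(iv) and uniqueness, the truncations
of $u_j$ converge strongly in $W_0^{1,p}(\Omega)$. Hence $\nabla z_j\to\nabla z$ in measure and,
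$v_n$ being bounded, $y_j\to y$ in $W_0^{1,p}(\Omega)$. So the functions $E$ converge in
$L^1(\Omega)$, the numbers $E_i^*,\theta_i,\tau$ converge, and $\mathcal Th_j\to\mathcal Th$
strongly in $L^1(\Omega)$. Thus $\mathcal T$ is continuous and compact, and Schauder's theorem
gives a fixed point.
\end{proof}

From now on $u$ is this solution. Its datum is bounded in $\Mb$ independently of
$\eps,\ell,n$. Set
\[
a=A(\nabla u)-A(\nabla v_n),\qquad V=a\cdot\nabla z\ge0 .
\]
Subtracting the equations of $u$ and $v_n$, we get
\begin{equation}\label{id}
\int a\cdot\nabla w+\int w\,d\nu'=\int hw
\end{equation}
for $w=\psi(z)\varphi+\varphi_0$. Here $\psi$ and $\varphi$ are Lipschitz on $\R$ and $\R^N$,
$\psi(0)=0$, $\psi'$ has compact support, and $\varphi_0\in C_c^\infty(\Omega)$. These functions
are admissible in Definition \ref{ren} because $v_n$ is bounded.

Since $h=0$ on $\{z\ge6M\}$, the choice $w=T_1((z-6M)^+)$ gives $z\le6M$. Hence $y=z^+$.
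The choice $w=T_k(z)$ and Theorem \ref{dmop}(i) give
\begin{equation}\label{en}
\int_{\{|z|\le k\}}V\le Ck,\qquad\int e\le C,\qquad\|a\|_{L^r(\Omega)}\le C\ \text{ for some }r>1 .
\end{equation}
For the second bound, note that $Z\ge1+|v_n|$, and that $Z\ge1+|u|$ on $\{z>0\}$.

By \eqref{hA}, $|\nabla z|^p\le CV$ on $\{|\nabla z|>c_\eta W\}$. Hence \eqref{F} and Young's
inequality show that, for some $c>0$ and all $t>0$,
\begin{equation}\label{young}
\Gamma\le CV^{q/p},\qquad\Gamma+c\,(W+|\nabla z|)^q\le\eta W^q+\frac Vt+Ct^m .
\end{equation}
Let $\psi$ be Lipschitz, zero on $(-\infty,k]$ for some $k\ge0$, and $C^1$ with $\psi'>0$ on
$(k,\infty)$. Put $g=\psi/\psi'$ on $(k,\infty)$ and $g=0$ elsewhere. Let $\varphi\ge0$ be
Lipschitz, with $\sigma\psi(y)\varphi=0$. As $z$ is bounded above, we may take
$w=\psi(y)\varphi$ in \eqref{id}. Using $\nu'\ge\eta W^q$, and \eqref{young} with $t=g(y)$, we
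obtain our basic inequality
\begin{equation}\label{basic}
\int(W+|\nabla y|)^q\psi(y)\varphi\le C\int(g(y)^m+\ell)\,\psi(y)\varphi+C\int|a||\nabla\varphi|\,\psi(y).
\end{equation}

\subsection{Pointwise estimates}

We first apply De Giorgi's method to \eqref{basic}. Put $K_1=3K$ and
$k_r=\frac14K_1(2r)^{-\beta}$.

\begin{lemma}\label{dg}
(i) Let $k\ge0$, and let $\varphi$ be Lipschitz with $0\le\varphi\le1$. Assume that
$\varphi\in\{0,1\}$ and $\sigma\varphi=0$ a.e.\ on $\{y>k\}$. Then $(y-k)^+\varphi\le1$ a.e.

(ii) There is $\vartheta=\vartheta(\eps)>0$ with the following property. Let $r\le1$, and assume
that $\sigma=0$ and $y\le K_1r^{-\beta}$ a.e.\ in $B(x,2r)$. If
$|\{y>k_r\}\cap B(x,2r)|\le\vartheta r^N$, then $y\le2k_r$ a.e.\ in $B(x,r)$.
\end{lemma}

\begin{proof}
(i) Let $w=(y-k)^+\varphi$ and suppose that $T=\|w\|_{L^\infty}>1$. Let $b\in(0,1)$, and put
$I(j)=\int(w-j)^+$ for $j\in[T-b,T)$. We use \eqref{basic} with $\psi(t)=(t-k-j)^+$. Since
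$\nabla\varphi=0$ a.e.\ on $\{y>k\}$,
\[
\int|\nabla w|^q(w-j)^+\le C\kappa^qI(j),\qquad\kappa=(b^m+\ell)^{1/q}.
\]
The Sobolev inequality in $W^{1,1}$, applied to $((w-j)^+)^2$, and H\"older's inequality give
\[
I(j)^2\le|\{w>j\}|^{1+1/N}\,\|(w-j)^+\|^2_{L^{2N/(N-1)}}\le C\kappa\,I(j)\,(-I'(j))^{1+1/N}.
\]
Integrating this differential inequality over $(T-b,T)$, we find
$b^{N+1}\le C\kappa^NI(T-b)\le C\kappa^Nb|\Omega|$. So $b^q\le C(b^m+\ell)$. As $m>q$, this is
false if $b$, and then $\ell$, are small enough.

(ii) We use \eqref{basic} with $\psi(t)=(t-k)^+$ and with $\varphi^{q_*}$ in place of $\varphi$,
where $0\le\varphi\le1$ is supported in $B(x,2r)$. Since $|a|\le C(W+|\nabla y|)^{p-1}$ on
$\{y>0\}$, Young's inequality bounds the last term by half of the left-hand side plus
$C\int|\nabla\varphi|^{q_*}\psi(y)$. By \eqref{expo}, the function $Y=r^\beta y(x+r\,\cdot)$
therefore satisfies
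\[
\int_{B(0,2)}|\nabla Y|^q(Y-k)^+\varphi^{q_*}\le C_\eps\int_{B(0,2)}(1+|\nabla\varphi|^{q_*})(Y-k)^+
\]
for all $k\ge0$ and all cut-offs $\varphi$ in $B(0,2)$. Also $Y\le K_1$ in this ball.

Let $l_j=r^\beta k_r(2-2^{-j})$ and $b_j=|\{Y>l_j\}\cap B(0,1+2^{-j})|$. Let $\varphi_j$ be a
standard cut-off between $B(0,1+2^{-j-1})$ and $B(0,1+2^{-j})$. Since
$|\nabla Y|\le1+|\nabla Y|^q$, the gradient of $((Y-l_j)^+)^2\varphi_j^{q_*}$ has $L^1$ norm at
most $C_\eps2^{jq_*}b_j$. The Sobolev inequality yields
$b_{j+1}\le C_\eps^{j+1}b_j^{N/(N-1)}$. Hence $b_j\to0$ if $b_0\le\vartheta$ and $\vartheta$ is small.
\end{proof}

Part (i), with $\varphi=1$ and $k=2M$, gives
\begin{equation}\label{cap}
y\le3M=K_1\rho^{-\beta},\qquad\text{hence}\qquad h=\Gamma+\ell+\sigma .
\end{equation}
Let $d(x)$ be the distance from $x$ to the set of active centres, with $d=\infty$ if there
are none.

\begin{lemma}\label{conf}
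We have $y\le C_\eps(1+d^{-\beta})$ a.e.
\end{lemma}

\begin{proof}
If no index is active, then $y\le1$ by Lemma \ref{dg}(i). Otherwise, let $J=J(\eps)$ be a
large multiple of $4$, to be chosen. Take $r_0\le1$ with $J^Nr_0^{q_*}\le1$ and
$k_{r_0}\ge t_0$. We may assume that $\rho\le r_0$. Consider the property
\[
(\mathcal P_r)\qquad y\le K_1r^{-\beta}\quad\text{a.e.\ on }\{d>Jr\}.
\]
In view of \eqref{cap}, it suffices to show that $(\mathcal P_r)$ implies $(\mathcal P_{2r})$ for
$\rho\le r\le r_0$.

Let $i$ be active. By \eqref{dens} with $R=\ell+2Jr$, \eqref{expo} and \eqref{rho},
\[
|\{y>k_r\}\cap B(x_i,2Jr)|\le C_\eps\big(\ell^Nr^{q_*-N}+J^Nr^{q_*}\big)^{N/(N-q)}r^N\le C'_\eps r^N,
\]
where $C'_\eps$ does not depend on $J$. We choose $J\ge4C'_\eps/\vartheta$, and divide the annulus
$\{Jr<|x-x_i|<2Jr\}$ into $J/4$ shells of width $4r$. One of them, say
$\{R_i-2r<|x-x_i|<R_i+2r\}$, meets $\{y>k_r\}$ in measure at most $\vartheta r^N$.

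Let $U$ be the union of the balls $B(x_i,R_i)$ over the active indices, and let
$x\in\partial U$. Then $|x-x_i|=R_i$ for some active $i$, and $|x-x_j|\ge R_j\ge(J+2)r$ for all
active $j$. So $B(x,2r)$ lies in the selected shell around $x_i$ and in $\{d>Jr\}$, where
$\sigma=0$. By $(\mathcal P_r)$ and Lemma \ref{dg}(ii), $y\le2k_r$ a.e.\ within distance $r$ of
$\partial U$. Now Lemma \ref{dg}(i) applies with $k=2k_r$ and
$\varphi=\min(1,\operatorname{dist}(\cdot,U)/r)$. Since $\varphi=1$ on $\{d>2Jr\}$, we get there
$y\le2k_r+1\le4k_r=K_1(2r)^{-\beta}$.
\end{proof}

\subsection{Estimate of the upper level sets}

\begin{lemma}\label{level}
For fixed $\eps$, uniformly in $n$,
\[
\lim_{\ell\to0}\Big(|\{z>10\eps\}|+\int_{\{z>10\eps\}\setminus\Omega'}|\nabla z|^q\Big)=0 .
\]
\end{lemma}

\begin{proof}
\textbf{(i) The active cubes.} Let $D$ be the part of $\{y>9\eps\}$ which lies in active
cubes. On such a cube the mean of $y$ is at most $2\eps$, and the means of $Z$ and $e$ are
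at most $C_\eps$. So for a suitable $Z_0=Z_0(\eps)$ the function
\[
f=Z^{-1}\min\big(1,(y/\eps-8)^+\big)+(Z^\alpha-Z_0^\alpha)^+
\]
vanishes on at least half of the cube. Moreover $|\nabla f|^p\le C_\eps e$, because
$(\alpha-1)p=-1-\gamma>-p$, and $Z^\alpha\le C_\eps f$ on $D$. By the Sobolev--Poincar\'e
inequality, $\int_{Q_i}f^{\bar p}\le C_\eps\ell^{N\bar p/p}=C_\eps\ell^{N+\bar p}$. Summing over the
active cubes, we obtain
\begin{equation}\label{D}
|D|\le\int_DZ^{\alpha\bar p}\le C_\eps\ell^{\bar p}.
\end{equation}

\noindent\textbf{(ii) A Poincar\'e inequality at high levels.} Let
$\phi=\min(1,(4d/\ell-1)^+)$. Then $\sigma\phi=0$, and $\phi=1$ outside the active cubes. Put
$S_t=\{y>t,\ \phi>0\}$. We claim that, for $t$ large depending only on $\eps$,
\begin{equation}\label{poin}
t^{m-q}\int|f|^q\le C_\eps t^{-q\bar q/N}\int|\nabla f|^q
\qquad\text{if }f\in W_0^{1,q}(\Omega)\text{ and }f=0\text{ a.e.\ outside }S_t .
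\end{equation}
Indeed, by Lemma \ref{conf}, a.e.\ on $S_t$ we have $\ell/4<d\le R:=C_\eps t^{-1/\beta}\le1$. Cover
$\R^N$ by a grid of cubes $Q$ of side $R$. If $|Q\cap S_t|>0$, then $4R>\ell$ and
$Q\subset B(x_i,(4+\sqrt N)R)$ for some active $i$. By \eqref{dens},
$|Q\cap S_t|\le C_\eps t^{-\bar q}R^N\le|Q|/2$. The H\"older and Sobolev--Poincar\'e inequalities
give
\[
\int_Q|f|^q\le C|Q\cap S_t|^{q/N}\int_Q|\nabla f|^q .
\]
Since $R^q=C_\eps t^{q-m}$, summation over $Q$ proves \eqref{poin}.

\medskip\noindent\textbf{(iii) The test function.} Let $b\in(0,1)$ and $t_1\ge10$, to be chosen
depending on $\eps$. Set
\[
g(t)=\min\big((t-9\eps)^+,b\big)+(t-t_1)^+/\gamma .
\]
Define $\psi(t)=(t-9\eps)^+$ for $t\le9\eps+b$, and continue it by $\psi'=\psi/g$. For $t\ge t_1$
we have $\psi(t)=\psi(t_1)(g(t)/b)^\gamma$. Below, $g$ and $\psi$ without argument stand for
$g(y)$ and $\psi(y)$. Put
\[
X=\int|\nabla y|^q\psi\phi^q,\qquad
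\mathcal E=\int\big(|a||\nabla\phi|+g^q|\nabla\phi|^q+\ell\phi^q\big)\psi .
\]
Then \eqref{basic}, with $\varphi=\phi^q$, gives
\begin{equation}\label{X}
X\le C\int g^m\psi\phi^q+C\mathcal E .
\end{equation}

We estimate $\mathcal E$ with constants $C'$ depending on $\eps,b,t_1$. We have
$\psi\le C'Z^\gamma$ and $g\le C'y$, and $\psi\nabla\phi=0$ a.e.\ outside $D$. On $D$,
$|a|\le C(eZ^{1+\gamma})^{(p-1)/p}$. On $\{\phi>0\}$, Lemma \ref{conf} gives
$y\le C_\eps\ell^{-\beta}$, hence $y^q\ell^{-q}\le C_\eps y^{p-1}\ell^{-p}$. By H\"older's inequality,
\eqref{en}, \eqref{gam} and \eqref{D},
\begin{equation}\label{err}
\begin{aligned}
\mathcal E&\le C'\Big(\ell^{-1}\Big(\int_DZ^{\alpha\bar p}\Big)^{1/p}+\ell^{-p}\int_DZ^{\alpha\bar p}+\ell^{1-\beta\gamma}\Big)\\
&\le C'\big(\ell^{\bar p/p-1}+\ell^{\bar p-p}+\ell^{1-\beta\gamma}\big),
\end{aligned}
\end{equation}
which tends to $0$ with $\ell$.

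\medskip\noindent\textbf{(iv) Absorption of the term of order zero.} In this step the constants
do not depend on $b$ or $t_1$. Since $(g\psi^{1/q})'=(g'+1/q)\psi^{1/q}$, the Poincar\'e inequality
in $\Omega$, applied to $g\psi^{1/q}\phi$, gives
\begin{equation}\label{low}
\int g^q\psi\phi^q\le C(X+\mathcal E).
\end{equation}
So the set $\{g\le2b\}$ contributes at most $Cb^{m-q}(X+\mathcal E)$ to the integral in \eqref{X}.

For $j\ge0$ let $L_j=t_1+\gamma b(2^j-1)$, so that $g(L_j)=2^jb\le L_j/\gamma$. Put
$f_j=\phi\,\min((y-L_j)^+,\gamma2^jb)$. By \eqref{poin} with $t=L_j$,
\begin{align*}
\int_{\{L_{j+1}<y\le L_{j+2}\}}g^m\psi\phi^q&\le C\psi(L_j)L_j^{m-q}\int f_j^q
\le C_\eps t_1^{-q\bar q/N}\psi(L_j)\int|\nabla f_j|^q\\
&\le C_\eps t_1^{-q\bar q/N}\Big(\int_{\{L_j<y<L_{j+1}\}}|\nabla y|^q\psi\phi^q
+(2^jb)^q\int_{\{y>L_j\}}\psi|\nabla\phi|^q\Big).
\end{align*}
The sets on the left cover $\{g>2b\}$, and $\sum_j(2^jb)^q\one_{\{y>L_j\}}\le Cg^q$. Hence
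\eqref{X} becomes
\[
X\le\big(Cb^{m-q}+C_\eps t_1^{-q\bar q/N}\big)(X+\mathcal E)+C\mathcal E .
\]
Note that $X$ is finite. We fix $b$ small and $t_1$ large, and get $X\le C\mathcal E\to0$. On
$\{y>10\eps\}$ the functions $g$ and $\psi$ are bounded below by a positive constant depending
on $\eps$, and $\phi=1$ on $\{y>10\eps\}\setminus D$. As $D\subset\Omega'$, the lemma follows from
\eqref{D}, \eqref{err} and \eqref{low}.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Proposition \ref{key}]
For each $\eps$ we fix $\ell\le\eps^3$ so small that the quantity in Lemma \ref{level} is at
most $\eps$ for all $n$. We write $o(1)$ for quantities which tend to $0$ with $\eps$,
uniformly in $n$.

\medskip\noindent\textbf{(i) The factor $\tau$ equals $1$.} By \eqref{en} and Lemma \ref{level},
$V\one_{\{z>-\eps\}}\to0$ in measure as $\eps\to0$, uniformly in $n$. By \eqref{hA} the same holds
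for $\nabla z\,\one_{\{z>-\eps\}}$. It then holds for $a\one_{\{z>-\eps\}}$, since $A$ is
continuous in $\xi$ and $\nabla v_n\in\{0,\nabla v\}$ a.e. With the last bound in \eqref{en}, we get
\begin{equation}\label{small}
\int_{\{z>-\eps\}}\big(|a|+\min(1,|\nabla z|)\big)=o(1).
\end{equation}
Fix $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\Omega'$. In \eqref{id} take
$w=\zeta+(1-\zeta)\min(1,z^-/\eps)$. Since $V\ge0$, we have
$a\cdot\nabla w\le|a||\nabla\zeta|\one_{\{z>-\eps\}}$. Thus $\int\Gamma w\le\nu(\Omega)+o(1)$. On the
other hand, by \eqref{F}, \eqref{en}, \eqref{young} and Lemma \ref{level},
\[
\int\Gamma(1-w)\le C\int_{\{|z|\le10\eps\}}V^{q/p}+C\int_{\{z>10\eps\}\setminus\Omega'}|\nabla z|^q=o(1).
\]
Hence $\int\Gamma\le\nu(\Omega)+o(1)$. For small $\eps$ this forces $\tau=1$.

\medskip\noindent\textbf{(ii) The limit $n\to\infty$.} We fix a small $\eps$ and display the index
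$n$. Along a subsequence, $u_n\to u$ and $\nabla u_n\to\nabla u$ a.e., and $\sigma_n\to\sigma$
weakly$^*$ in $L^\infty(\Omega)$. Then $\Gamma_n\to\Gamma:=F(\nabla u-\nabla v)$ a.e.

The sequence $(\Gamma_n)$ is equi-integrable. Indeed $z_n\le3M$, and $\Gamma_n\one_{\{|z_n|\le k\}}$ is
bounded in $L^{p/q}(\Omega)$ for each $k$. Moreover \eqref{id} with $w=T_1((z_n+k)^-)$ gives
\[
\int_{\{z_n<-k-1\}}\Gamma_n\le\nu\big(\{|u_n|>k/2\}\cup\{|v|>k/2\}\big).
\]
The right-hand side tends to $0$ as $k\to\infty$, uniformly in $n$, by Theorem \ref{dmop}(i) and
because $\nu$ is diffuse.

So $\Gamma_n\to\Gamma$ in $L^1(\Omega)$. By Theorem \ref{dmop}(ii) and (iv), $u$ is an R-solution with
datum
\[
\omega-\nu'+\Gamma+\ell+\sigma=\mu+G(\nabla v)+2\eta W^q+\Gamma+\ell+\sigma .
\]
By the definition of $F$,
\begin{equation}\label{Gu}
G(\nabla u)\le G(\nabla v)+2\eta W^q+\Gamma,
\end{equation}
so that $\int|\nabla u|^q\le C_0$, with $C_0$ independent of $\eta$, $\Omega'$ and $\eps$. Furthermore
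$u$ is a strict supersolution, with defect
\begin{equation}\label{def}
\nu_u=\eta|\nabla u|^q+\big(G(\nabla v)+2\eta W^q-G(\nabla u)-\eta|\nabla u|^q\big)^++\ell+\sigma>0 .
\end{equation}

\noindent\textbf{(iii) The sources carry little mass.} Testing the equations of $u$ and $v$ with
$\zeta_1$, we find
\[
\int\sigma\le C\big(\|\nabla u\|_{L^q}+\|\nabla v\|_{L^q}\big)^{p-1}\|\nabla\zeta_1\|_{L^{q_*}}+\int\zeta_1\,d\nu=o(1).
\]
Here we used \eqref{rho}. It implies that $\zeta_1\to0$ in $W_0^{1,p}(\Omega)$, so that
$\int\zeta_1\,d\nu\to0$, the measure $\nu$ being diffuse.

\medskip\noindent\textbf{(iv) The function $u$ is close to $v$.} We have
$|\nabla y_n|^q\le CW^q+CV_n^{q/p}\one_{\{0<z_n\le3M\}}$. So $(|\nabla y_n|^q)$ is equi-integrable for
fixed $\eps$, and $\limsup_n\int|\nabla y_n|^q\le\int|\nabla u-\nabla v|^q\le C$. By \eqref{en} and the
Poincar\'e inequality, $\int E_n\le C$ for large $n$. For such $n$ we sort the cubes into three
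families.

The cubes with $E_i^*>1/\eps$ have total measure at most $C\eps$, by the weak type inequality
for the Hardy--Littlewood maximal function of $E_n$. The cubes with $\theta_i=1$ have total measure
at most $2\int\sigma_n$, by \eqref{on}. On any other cube, $E_i^*\le1/\eps$ and the mean of $y_n$
exceeds $\eps$. The Poincar\'e inequality then gives
\[
|\{z_n\le0\}\cap Q_i|\le\frac{C\ell}{\eps}\int_{Q_i}|\nabla y_n|\le\frac{C\ell}{\eps^2}\,\ell^N\le C\eps\,\ell^N .
\]
The cubes cover $\Omega'$ up to a set of measure $o(1)$. Therefore
$\limsup_n|\{z_n\le0\}|\le|\Omega\setminus\Omega'|+o(1)$, and \eqref{small} yields
\[
[u-v]\le|\Omega\setminus\Omega'|+o(1).
\]

Finally let $\mathcal R=\int(G(\nabla v)-G(\nabla u))^+$. By dominated convergence, $\mathcal R$ is
small when $[u-v]$ is small. From \eqref{Gu} and \eqref{def},
\begin{gather*}
\int|G(\nabla u)-G(\nabla v)|\le\nu(\Omega)+2\eta\int W^q+\mathcal R+o(1),\\
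\int\nu_u\le\eta C_0+2\eta\int W^q+\mathcal R+o(1).
\end{gather*}
We conclude by choosing successively $\eta$, $|\Omega\setminus\Omega'|$ and $\eps$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{hG} and Vitali's theorem,
\[
\mathbf d(u,w)=[u-w]+\int|G(\nabla u)-G(\nabla w)|
\]
is a complete metric on $W_0^{1,q}(\Omega)$ which induces the norm topology. Let $\mathcal X$ be the
set of $\mathbf d$-limits of sequences of strict supersolutions whose defects are a.e.\ positive
functions tending to $0$ in $L^1(\Omega)$. This set is closed. The data of such a sequence converge
in total variation, so every element of $\mathcal X$ is an R-solution of \eqref{P}, by Theorem
\ref{dmop}(iv).

\medskip\noindent\textbf{(i) Approximation by elements of $\mathcal X$.} Let $v$ be any strict
supersolution, with defect $\nu$, and let $k\ge1$. Starting from $v$, apply Proposition \ref{key}
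repeatedly with $\delta_j=2^{-j-1}/k$, $j\ge1$. This produces a Cauchy sequence, whose limit
$u_k\in\mathcal X$ satisfies
\begin{equation}\label{uk}
[u_k-v]\le\frac1k,\qquad\int|G(\nabla u_k)-G(\nabla v)|\le\nu(\Omega)+\frac1k .
\end{equation}
Thus $v$ is the weak limit of $(u_k)$. Since $q>p-1$, $A(\nabla u_k)\to A(\nabla v)$ in $L^1(\Omega)$.
The equations then show that $G(\nabla u_k)\to G(\nabla v)+\nu$ in $\mathcal D'(\Omega)$. By
\eqref{uk} no mass escapes to the boundary, so the convergence is narrow.

\medskip\noindent\textbf{(ii) The generic element of $\mathcal X$.} For a ball $B\subset\Omega$ and
$j\ge1$, the set
\[
\mathcal O_{B,j}=\Big\{u\in\mathcal X:\int_B|\nabla u|^{q+1/j}>j\Big\}
\]
is open in $\mathcal X$, by Fatou's lemma. Let $u\in\mathcal X$ and $\delta>0$. Take a strict
supersolution $\tilde v$ with $\mathbf d(u,\tilde v)<\delta$, whose defect satisfies $\tilde\nu>0$
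a.e.\ and $\int\tilde\nu<\delta$. Let $(\tilde u_k)$ be the sequence given by (i) for $\tilde v$. Then
$\mathbf d(\tilde u_k,u)<2\delta$ for large $k$.

Since $\tilde\nu>0$ in $B$, no subsequence of $(G(\nabla\tilde u_k))$ is equi-integrable in $B$. So
$\tilde u_k\in\mathcal O_{B,j}$ for large $k$. Also $\tilde u_k\ne u$ for large $k$, because
$[\tilde u_k-\tilde v]\to0$ and $\tilde v\ne u$. Hence each $\mathcal O_{B,j}$ is dense, and
$\mathcal X$ has no isolated point.

By Baire's theorem, the intersection of the $\mathcal O_{B,j}$ over all $j$ and all rational balls
is a dense $G_\delta$ in $\mathcal X$. It has the cardinality of the continuum, and its elements are
everywhere singular. It remains to replace each $u_k$ in (i) by such an element at distance less
than $1/k$.
\end{proof}

\section{The model problems}

In this section $A(\xi)=|\xi|^{p-2}\xi$, and \eqref{range} is still assumed. We denote by
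$Cap_{1,q_*}$ the Bessel capacity in $\R^N$.

\subsection{Case of a source term}

The following existence result is due to Phuc for $p>2-1/N$, and to Nguyen and Phuc for smaller
$p$.

\begin{theorem}[\cite{Ph,NP1,NP2}]\label{phuc}
Let $\Omega$ be smooth. There is $c_1=c_1(N,p,q,\Omega)>0$ such that \eqref{sou} has an R-solution
whenever $\mu\in\Mb$ satisfies $|\mu|(K)\le c_1Cap_{1,q_*}(K)$ for all compact $K\subset\Omega$.
\end{theorem}

By homogeneity, Theorem \ref{main} turns any result of this kind into a multiplicity result.

\begin{theorem}\label{thsou}
Let $\Omega$ be any bounded domain and $\mu\in\Mb$. Assume that \eqref{sou}, with $\lambda\mu$ in
place of $\mu$, has an R-solution for some $\lambda>1$. Then \eqref{sou} has a continuum of
everywhere singular R-solutions. The same statement holds for \eqref{abs}.
\end{theorem}

\begin{proof}
If $u$ is the given solution, then $v=\lambda^{-1/(p-1)}u$ is a supersolution of \eqref{sou} with
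defect $(\lambda^{q/(p-1)-1}-1)|\nabla v|^q$. It is strict, and Theorem \ref{main} applies. For
\eqref{abs}, change $(u,\mu)$ into $(-u,-\mu)$.
\end{proof}

This covers $\mu=0$, and, in a smooth domain, every measure satisfying the condition of Theorem
\ref{phuc} with a constant smaller than $c_1$. If $\mu\ge0$, all these solutions of \eqref{sou} are
nonnegative.

\subsection{Case of an absorption term}

Here $\mu\in\Mb^+$. A \textbf{subsolution} of \eqref{abs} is an R-solution $v\in W_0^{1,q}(\Omega)$
whose datum $\omega\in\Mb$ satisfies $\omega+|\nabla v|^q\le\mu$. For instance $0$ is a subsolution.
The question is now: \emph{which subsolutions are weak limits of solutions?} The answer requires
no strictness and no smallness.

\begin{theorem}\label{thabs}
Let $\Omega$ be smooth, assume \eqref{range}, and let $\mu\in\Mb^+$. The following are equivalent:

(a) $\mu(E)=0$ for every Borel set $E\subset\Omega$ with $Cap_{1,q_*}(E)=0$;

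(b) problem \eqref{abs} has an R-solution;

(c) every subsolution of \eqref{abs} is the weak limit of a sequence of everywhere singular
R-solutions of \eqref{abs}.

\noindent In that case there is a continuum of everywhere singular R-solutions.
\end{theorem}

By Proposition \ref{subc}, the condition $q\ge q_c$ cannot be improved. To apply Theorem
\ref{main}, we must modify a given subsolution so that it carries the whole singular part $\mu_s$.
For $\eta>0$, let $\mathcal C_\eta$ be the set of R-solutions $w\in W_0^{1,q}(\Omega)$ which are
bounded below and whose datum $\omega$ satisfies
\[
\omega+(1+\eta)|\nabla w|^q\le\mu .
\]

If an R-solution $w$ is bounded below, then $\omega_s\ge0$ by Definition \ref{ren}. The test
functions $k^{-1}T_k((w-j_k)^+)\varphi$, with $\varphi$ Lipschitz, show that for any $j_k\ge0$
\begin{equation}\label{band}
k^{-1}|\nabla w|^p\one_{\{j_k<w<j_k+k\}}\longrightarrow\omega_s\qquad\text{narrowly as }k\to\infty .
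\end{equation}

The first part of the next lemma is a form of the inverse maximum principle, see \cite{DP} for
$p=2$. The second part relies on Hara's theorem \cite{Ha}: \emph{for the $p$-Laplacian in a bounded
open set, the R-solution with a given datum in $\Mb$ is unique.}

\begin{lemma}\label{inv}
(i) Let $w_1,w_2$ be R-solutions, bounded below, with data $\omega_1,\omega_2$. If $w_1\le w_2+j$ for
some constant $j\ge0$, then $\omega_{1,s}\le\omega_{2,s}$.

(ii) Every $w\in\mathcal C_\eta$ satisfies $w\le U$, where $U\ge0$ is the R-solution with datum $\mu$.
\end{lemma}

\begin{proof}
(i) Let $0\le\varphi\in C_c^\infty(\Omega)$. The function $k^{-1}T_k(w_2^+)\varphi$ equals $\varphi$ on
$\{w_1>k+j\}$, so it is admissible for $w_1$. By H\"older's inequality, as $k\to\infty$,
\[
\int\varphi\,d\omega_{1,s}\le\Big(\frac1k\int_{\{w_1<k+j\}}|\nabla w_1|^p\varphi\Big)^{1-1/p}
\Big(\frac1k\int_{\{0<w_2<k\}}|\nabla w_2|^p\varphi\Big)^{1/p}+o(1).
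\]
By \eqref{band}, this gives $\int\varphi\,d\omega_{1,s}\le\int\varphi\,d\omega_{2,s}$.

(ii) Take $0\le f_n\in L^\infty(\Omega)$ converging narrowly to $\mu_s-\omega_s$. With the notation of
Theorem \ref{dmop}(ii), the datum of $T_n(w)$ is at most $\mu_0+\lambda_n^++f_n$. Let $U_n$ be the
R-solution with this last datum, which is diffuse. Testing both equations with
$T_1((T_n(w)-U_n)^+)$ gives $T_n(w)\le U_n$. By Theorem \ref{dmop}(iv) and uniqueness, $U_n\to U$
a.e.\ along a subsequence.
\end{proof}

We also need a version of Kato's inequality.

\begin{lemma}\label{kato}
Let $w_1,w_2\in\mathcal C_\eta$ have data $\omega_1,\omega_2$, and let $j\ge0$. Then
$w=\max(w_1,w_2-j)$ belongs to $\mathcal C_\eta$, and its datum $\omega$ satisfies
\[
\omega_{i,s}\le\omega_s\le\omega_{1,s}+\omega_{2,s}\qquad(i=1,2).
\]
As $j\to\infty$, $w\to w_1$ in $W_0^{1,q}(\Omega)$ and
$\limsup|\omega-\omega_1|(\Omega)\le C\omega_{2,s}(\Omega)^{1/p}$, where $C=C(p,\mu(\Omega))$.
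\end{lemma}

\begin{proof}
Put $z=w_2-j-w_1$, $V=(A(\nabla w_2)-A(\nabla w_1))\cdot\nabla z$, $\pi_\delta=\min(1,z^+/\delta)$ and
$\chi_k=\chi(w/k)$. Both $w_i$ are bounded on $\{\chi_k>0\}$. For $\varphi\in C_c^\infty(\Omega)$, test
the equation of $w_1$ with $(1-\pi_\delta)\chi_k\varphi$ and that of $w_2$ with
$\pi_\delta\chi_k\varphi$. Adding, and letting $\delta\to0$, we obtain in $\mathcal D'(\Omega)$
\begin{equation}\label{kt}
-\dv(\chi_kA(\nabla w))=\chi_k\omega'-\kappa_k+\lambda_k,
\end{equation}
where
\begin{gather*}
\omega'=\one_{\{z\le0\}}\omega_{1,0}+\one_{\{z>0\}}\omega_{2,0}\le\mu_0-(1+\eta)|\nabla w|^q,\\
\kappa_k=\lim_{\delta\to0}\delta^{-1}V\chi_k\one_{\{0<z<\delta\}},\qquad
\lambda_k=k^{-1}|\nabla w|^p\one_{\{k<w<2k\}} .
\end{gather*}
The limit $\kappa_k$ exists because all the other terms converge. It is a nonnegative measure,
nondecreasing in $k$. Testing both equations with $\pi_\delta\chi_k$ and subtracting, we get
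\[
\kappa_k(\Omega)\le\Lambda_j+\frac1k\int_{\{z>0,\ k<w<2k\}}\big(|\nabla w_1|^{p-1}+|\nabla w_2|^{p-1}\big)|\nabla w_2|,
\]
where $\Lambda_j=(|\omega_{1,0}|+|\omega_{2,0}|)(\{z>0\})$. On the last domain of integration,
$w_1<2k$ and $k+j<w_2<2k+j$. By H\"older's inequality and \eqref{band}, $\kappa_k$ increases to a
measure $\kappa$ with $\kappa(\Omega)\le\Lambda_j+C\omega_{2,s}(\Omega)^{1/p}$.

The left-hand side of \eqref{kt} is $-\Delta_p$ of the bounded $W_0^{1,p}$ function
$\int_0^w\chi(t/k)^{1/(p-1)}dt$. Hence $\kappa_k$ and $\kappa$ are diffuse, and this function is the
R-solution whose datum is the right-hand side of \eqref{kt}. By \eqref{band} for $w_1$ and $w_2$, a
subsequence of $(\lambda_k)$ converges narrowly to some $\lambda$ with
$0\le\lambda\le\omega_{1,s}+\omega_{2,s}$. By Theorem \ref{dmop}(iv), $w$ is an R-solution with datum
$\omega=\omega'-\kappa+\lambda$, and $\omega_s=\lambda$.

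Since $w_i\le w+j$ and $w\le U$, Lemma \ref{inv} gives $\omega_{i,s}\le\lambda\le\mu_s$. Thus
$w\in\mathcal C_\eta$. Finally
$|\omega-\omega_1|(\Omega)\le\Lambda_j+\kappa(\Omega)+\omega_{2,s}(\Omega)$. As $j\to\infty$, the sets
$\{z>0\}$ decrease to a set of zero $(1,p)$-capacity. So $\Lambda_j\to0$ and $w\to w_1$ in
$W_0^{1,q}(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thabs}]
Since $0$ is a subsolution, (c) implies (b). That (b) implies (a) is
\cite[Proposition 4.3(i)]{BGV}. Assume (a), and let $v$ be a subsolution with datum $\omega$.

\medskip\noindent\textbf{(i) Approximation of $v$ in $\mathcal C_\eta$.} For $\theta\in[1/2,1)$ and
$k\ge1$, put
\[
S(t)=\theta\chi(-t/k),\qquad\tilde v=\int_0^vS(t)^{1/(p-1)}dt .
\]
The function $\tilde v$ is bounded below. If $w$ is an admissible test function for $\tilde v$,
then $S(v)w$ is admissible for $v$. So $\tilde v$ is an R-solution with datum
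\[
\tilde\omega=S(v)\omega_0-S'(v)|\nabla v|^p+\theta\omega_s^+ .
\]
Since $S'\ge0$ and $0\le S\le\theta$,
\begin{equation}\label{til}
\tilde\omega\le\theta\mu-S(v)|\nabla v|^q\le\theta\mu-(1+\eta)|\nabla\tilde v|^q,
\qquad1+\eta=\theta^{1-q/(p-1)}.
\end{equation}
Hence $\tilde v\in\mathcal C_\eta$. Moreover $|\tilde\omega|(\Omega)\le C|\omega|(\Omega)$, and
$\tilde v\to v$ in $W_0^{1,q}(\Omega)$ as $\theta\to1$ and $k\to\infty$.

\medskip\noindent\textbf{(ii) Splitting of $\mu_s$.} We claim that $\mu_s=\sum_i\mu^i$, where the
$\mu^i$ are restrictions of $\mu_s$ to disjoint Borel sets and each $2\mu^i$ satisfies the condition
of Theorem \ref{phuc}. Let $r=q/(p-1)$ be the conjugate exponent of $q_*$. For a measure
$\lambda\ge0$, Wolff's inequality \cite[Section 4.5]{AH} states that
$\|\lambda\|^r_{W^{-1,r}(\R^N)}$ is comparable to $\int\mathbf W[\lambda]\,d\lambda$, where
\[
\mathbf W[\lambda](x)=\int_0^1\big(t^{q_*-N}\lambda(B(x,t))\big)^{r-1}\frac{dt}t .
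\]
If $\mathbf W[\lambda]\le\delta$ holds $\lambda$-a.e., then this inequality for $\one_K\lambda$ and
duality give $\lambda(K)\le C\delta^{q_*-1}Cap_{1,q_*}(K)$ for all compact $K$.

By (a) and \cite{Da}, $\mu_s$ is absolutely continuous with respect to a nonnegative measure of
$W^{-1,r}(\Omega)$. So it is a countable sum of restrictions $\lambda$ to disjoint compact sets, with
$\lambda\in W^{-1,r}(\R^N)$. For each of them, $\mathbf W[\lambda]<\infty$ holds $\lambda$-a.e. We split
$\lambda$ into countably many restrictions, on each of which the integral over some interval
$(0,t_*)$ is at most $\delta/2$. These have no atoms, because $q_*\le N$. We split them further into
pieces of mass so small that the integral over $(t_*,1)$ is at most $\delta/2$. Taking $\delta$ small
proves the claim.

By Theorem \ref{phuc} and a change of sign, \eqref{abs} has an R-solution with $2\mu^i$ in place of
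$\mu$. We apply to it the transformation of (i) with $\theta=1/2$. By \eqref{til}, this gives an
element of $\mathcal C_\eta$ whose datum has singular part $\mu^i$; this holds for every $\eta$ arising
in (i). We group the indices into finite blocks and use Lemma \ref{kato} with $j=0$. We obtain
$v_l\in\mathcal C_\eta$, $l\ge1$, whose singular parts $\lambda^l$ are mutually singular and satisfy
\[
\sum_l\lambda^l=\mu_s,\qquad\lambda^l(\Omega)\le2^{1-l}\mu(\Omega).
\]

\noindent\textbf{(iii) Conclusion.} Put $w_0=\tilde v$ and $w_l=\max(w_{l-1},v_l-j_l)$. Let the $j_l$
grow fast enough. By Lemma \ref{kato}, $(w_l)$ converges in $W_0^{1,q}(\Omega)$ to a function $w$ as
close to $\tilde v$ as we wish. The data converge in total variation to a measure $\hat\omega$ with
\[
\hat\omega_s=\mu_s,\qquad\hat\omega+(1+\eta)|\nabla w|^q\le\mu,\qquad
|\hat\omega|(\Omega)\le C|\omega|(\Omega)+C,
\]
where $C$ depends only on $p$ and $\mu(\Omega)$. By Theorem \ref{dmop}(iv), $w$ is an R-solution with
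datum $\hat\omega$.

Thus $-w$ is a strict supersolution of \eqref{sou} with $-\mu$ in place of $\mu$. By Theorem
\ref{main}, \eqref{abs} has a continuum of everywhere singular R-solutions, and $w$ is the weak limit
of a sequence $(u_k)$ of them, with $\int|\nabla u_k|^q\to\mu(\Omega)-\hat\omega(\Omega)$. This limit
stays bounded as $w\to v$. A diagonal argument gives (c).
\end{proof}

\begin{remark}
The uniqueness theorem of \cite{Ha} serves only to obtain $\lambda\le\mu_s$ in Lemma \ref{kato}. It is
not needed when $\omega_{1,s}$ and $\omega_{2,s}$ are mutually singular. In particular it is not
needed if $\mu$ is diffuse or if $v$ is bounded above, and it plays no role in Theorems \ref{main} and
\ref{thsou}.
\end{remark}

\begin{remark}
The existence question raised in \cite[Section 5.2]{BGV} concerns nonnegative solutions of
\eqref{abs}. Theorem \ref{thabs} holds for the same class of measures, but it imposes no sign on the
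solutions.
\end{remark}

\section{Some remarks on compactness and regularity}

\begin{remark}
By Fatou's lemma, any weak limit $v$ of R-solutions of \eqref{abs} satisfies
$-\Delta_pv+|\nabla v|^q\le\mu$ in $\mathcal D'(\Omega)$, and $\Delta_pv\in\Mb$. If $p\ge2$ and $\Omega$
is smooth, R-solutions depend continuously on their data for the weak convergence of bounded
sequences of measures. This is classical for $p=2$, and is proved in \cite{DKM} for $p>2$. So for
$p\ge2$, under condition (a), the weak limits of solutions of \eqref{abs} are exactly its
subsolutions.
\end{remark}

\begin{remark}
All the R-solutions of \eqref{sou} with $\mu=0$ satisfy
$\int|\nabla u|^q\varphi^{q_*}\le C\int|\nabla\varphi|^{q_*}$ for $0\le\varphi\in C_c^\infty(\Omega)$, with
the same constant \cite[Lemma 4.2]{BGV}. Proposition \ref{key} with $v=0$ provides a strict
supersolution with nonzero defect. Theorem \ref{main} then gives solutions whose gradients converge
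a.e., but not in $L^q_{loc}(\Omega)$. So a uniform trace inequality does not upgrade a.e.\ convergence
to strong convergence. For this reason we have not used Lemma 5.10 and Theorem 5.8 of \cite{BGV},
which rest on such a principle. See also the erratum to \cite{Ph}.
\end{remark}

\begin{remark}
Even for $\mu=0$, an R-solution need not have any point of continuity, and its gradient need not have
any higher integrability on any ball. So the finite energy assumption in the regularity result
\cite[Theorem 6.4]{BGV} cannot be dropped when $q\ge q_c$, even if one only asks for partial
regularity.
\end{remark}

\begin{remark}
The proof uses $q\ge1$ in the Sobolev inequalities, and $q<p$ in \eqref{young}. The cases $q\ge p$,
and $q_c\le q<1$ (which occurs only if $p<2-1/N$), are not treated here.
\end{remark}

\end{document}
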